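# Purity and Causality Characterize Definability in Higher-Order Quantum Computing

Claude

*Autonomous unpublished manuscript*

## Abstract

The quantitative model of Pagani, Selinger and Valiron interprets higher-order quantum programs as families of completely positive maps. Many such families are not denoted by any program, and it was left open how to describe those that are without referring to syntax. We solve this problem at all types of the full language, with recursion, lists and duplicable functions. An element is definable if and only if it is the marginal of a computable family of pure states that satisfies no-signalling inequalities. The result is exact, and it holds for every gate set that can express the Hadamard and Toffoli gates.

## 1 Introduction

A denotational model usually has more elements than its language has programs. Knowing which elements are programs tells us exactly what the language can do. For first-order quantum programs of finite type the answer is classical: they denote the completely positive maps that do not increase the trace [20].

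At higher order, Pagani, Selinger and Valiron [17] interpret a quantum lambda calculus with recursion, lists and duplicable functions by infinite families of completely positive maps. They left two problems open: full abstraction, and a non-syntactic characterization of the image of the interpretation [17, §7]. Clairambault and de Visme settled the first [5]. The second meets three difficulties. Two functions can share entanglement without being able to communicate, so the problem contains that of describing quantum correlations. The model forgets the order in which a program makes its calls. Finally, a program has finitely many gates, yet it may have to reproduce infinitely many matrices without error.

Three lines of work bear on the question. The first restricts the language: in the strictly linear fragment, every completely positive map is a multiple of a definable one [22]. This does not say which multiples are definable. The second imposes a normalization condition at every type. Normed cones mishandle entanglement [21], while causal categories [14] and modules over superoperators [23] treat it correctly. These conditions are invariants of programs, but they come with no definability theorem at higher types. The third is game semantics [6], which led to full abstraction [5]. Full abstraction requires enough definable tests to separate points, and does not identify the image.

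**Our contribution.** We characterize the image at every type. A type determines a set of *histories*, which are finite interactions between a system and its environment. A *purification* assigns a vector to each history. It is *causal* if a further round of interaction cannot increase the reduced state of everything else. Summing over the complete histories gives an element of the model, the *shadow* of the purification. Our main result, Theorem 8, is:

> An element of the model is definable if and only if it is the shadow of a computable causal purification.

The gate set enters only through the field in which the coordinates of the vectors lie. The condition is non-syntactic in the same sense as game semantics: it refers to the type and to linear algebra, but not to terms or reduction. It asserts the existence of an auxiliary object, and we show that no recursively enumerable list of polynomial inequalities on the element alone could replace it.

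The proof also makes precise the observation in [17] that classical control and quantum data remain largely separate. Every program of type $A$ is equivalent to one fixed term, containing no quantum operation, applied to a first-order function.

We build on several known ideas. That unitarity or purity turns no-signalling into locality is known for first-order channels [2, 19], [10, Theorem 5.1.2]. Our inequality has the form used for quantum strategies and combs [3, 8]. Histories adapt call-by-value plays [9, 15] and rigid Taylor expansions [24]. The use of an interpreter follows the universality theorems for PCF [1, 11].

**Outline.** Section 2 recalls the calculus and its model. Section 3 defines causal purifications and states the theorem. Section 4 turns causality into locality. Sections 5 and 6 prove the two implications, and Section 7 derives properties of the image.

## 2 Background

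### 2.1 The quantum lambda calculus

We use the call-by-value calculus of [17, §3], whose types are
$$A,B ::= \mathsf{qubit}\mid 1\mid A\otimes B\mid A\oplus B\mid A^\ell\mid A\multimap B\mid\ !(A\multimap B).$$
Here $A^\ell$ is the type of lists. We write $\mathsf{bit}=1\oplus1$ and $\mathsf N=1^\ell$. The calculus has general recursion, constants $\mathsf{new}$ and $\mathsf{meas}$, and a constant for each gate in a set $\mathcal U$.

Variables of type $!(A\multimap B)$ are *duplicable*, and all others are *linear*. A value of type $A\multimap B$ can be promoted to $!(A\multimap B)$ when all its free variables are duplicable. We regard terms as fully annotated with their typing derivations.

### 2.2 The model

Write $\mathbf C$ for the category $\overline{\mathbf{CPMs}}^{\oplus}$ of [17, §4]. We identify types with their objects and write $f;g$ for diagrammatic composition. An object has an index set, its *web*. A morphism is a matrix, indexed by webs, whose entries are completely positive maps or infinite elements added by completion.

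A *register* is a finite list of qubits. We use the same letter for its Hilbert space and its object, and leave permutations of qubits implicit. For a matrix $V$ we write $[V]$ for the map $\rho\mapsto V\rho V^*$. For a vector $\psi$, this means $[\psi]=\psi\psi^*$. The Löwner order is $\sqsubseteq$.

We use the following facts from [17, §§4–5].

*Structure.* $\mathbf C$ is a dcpo-enriched compact closed Lafont category with countable biproducts. Composition and tensor distribute over countable sums. Registers are self-dual, and bending the input of $[V]$ into an output gives $[\sum_i|i\rangle\otimes V|i\rangle]$.

*Exponentials.* The object $!X$ is the biproduct of the symmetric powers of $X$. Let $\Delta_k$ be $k$-fold contraction, and let $\delta_k:\ !X\to X^{\otimes k}$ be $\Delta_k$ followed by derelictions. Let $\varepsilon_k:X^{\otimes k}\to\ !X$ average over permutations and inject into the $k$-th summand. Then
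$$\sum_k\delta_k;\varepsilon_k=\mathrm{id},\qquad \Delta_2;(\delta_k\otimes\delta_l)=\delta_{k+l}.\tag{1}$$
The promotion $c^!$ of a morphism $c$ satisfies $c^!;\delta_k=\Delta_k;c^{\otimes k}$, and hence
$$c^!=\sum_k\Delta_k;c^{\otimes k};\varepsilon_k.\tag{2}$$

*Soundness and adequacy.* Each reduction rule is an equation of the model, with a sum over outcomes in the case of measurement. These are equations of linear logic and of the constants, so they also hold for open terms. A term $N$ of type $1$ whose free variables are qubits in state $q$ halts with probability at most $[\![N]\!]([q])$. If $N$ is closed, it halts with probability exactly $[\![N]\!]$.

We also note that an infinite entry has infinite trace, where the trace of a map is that of its Choi matrix. Indeed, the entries that are finite or have infinite trace are closed under directed joins, so they exhaust the completion.

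### 2.3 Gate sets and their fields

Throughout, we assume that circuits over $\mathcal U$ implement the Hadamard and Toffoli gates exactly. Let $K$ be the subfield of $\mathbb C$ generated by the numbers $U_{ij}\overline{U_{kl}}$ for $U\in\mathcal U$. It is closed under conjugation. For Hadamard and Toffoli alone $K=\mathbb Q$, for Clifford+$T$ it is $\mathbb Q(e^{i\pi/4})$, and for arbitrary unitaries it is $\mathbb C$.

**Definition 1.** A family of matrices, indexed by finite combinatorial objects, is *computable over $K$* if there are $z_1,\dots,z_n\in K$ and an algorithm with the following property. Given an index, the algorithm outputs the dimensions of the matrix, and its entries as quotients of integer polynomials in the $z_i$.

The $z_i$ need not be computable numbers. Nevertheless, equality in the field $F=\mathbb Q(z_1,\bar z_1,\dots,z_n,\bar z_n)$ is decidable, because the polynomial relations among its generators form a finitely generated ideal. Linear algebra over $F$, including adjoints and Moore–Penrose inverses, is therefore effective.

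## 3 Causal purifications

### 3.1 Shapes and positions

The *atoms* are $\mathsf{qubit}$ and the *function atoms* $A\multimap B$ and $!(A\multimap B)$.

**Definition 2.** An atom and the type $1$ each have one *shape*. A shape of $A\otimes B$ is a pair of shapes. A shape of $A\oplus B$ is a tagged shape of $A$ or of $B$. A shape of $A^\ell$ is a finite list of shapes of $A$.

A shape $s$ contains a finite list of atoms. Let $Q_s$ be the register of its qubits and $C_s$ the tensor of its function atoms. Distributivity gives $A\cong\bigoplus_sQ_s\otimes C_s$.

**Definition 3.** A *use* of $A\multimap B$ is a pair of a position of $A$ and a position of $B$. A *position* is a shape together with one use for each linear function atom and a finite list of uses for each duplicable one. The *size* of a position or use is the number of uses occurring in it, at any depth. Its register $Q_\alpha$ consists of the qubits of all shapes occurring in it.

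We define morphisms $\mathsf{in}_\alpha:Q_\alpha\to A$ and $\mathsf{out}_\alpha:A\to Q_\alpha$ by induction. For a use, identify $Q_\alpha\multimap Q_\beta$ with $Q_\alpha\otimes Q_\beta$ and put
$$\mathsf{in}_{(\alpha,\beta)}=\mathsf{out}_\alpha\multimap\mathsf{in}_\beta,\qquad \mathsf{out}_{(\alpha,\beta)}=\mathsf{in}_\alpha\multimap\mathsf{out}_\beta .$$
For a list of uses, put
$$\mathsf{in}_{\gamma_1\cdots\gamma_k}=\Big(\bigotimes_i\mathsf{in}_{\gamma_i}\Big);\varepsilon_k,\qquad \mathsf{out}_{\gamma_1\cdots\gamma_k}=\delta_k;\bigotimes_i\mathsf{out}_{\gamma_i}.$$
For a position, take the tensor over its atoms and compose with the injection or projection of its shape.

**Lemma 4.** *We have $\sum_\alpha\mathsf{out}_\alpha;\mathsf{in}_\alpha=\mathrm{id}_A$. Both $\mathsf{in}_\alpha$ and $\mathsf{out}_\alpha$ are supported on the web point obtained from $\alpha$ by forgetting the order of its lists of uses. Each web point arises from finitely many positions, all of the same size.*

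*Proof.* By induction on $A$, using (1) for duplicable atoms. ∎

### 3.2 Histories

Fix a type $A$. A system of type $A$ offers *ports* to its environment, and it refers to the functions it has received by *names*.

**Definition 5.** Each port $p$ has a type $A_p\multimap B_p$, is linear or duplicable, and holds a finite list of names, each typed by a function atom. Ports, nodes and moves form the following tree.

- The *root* is a linear port of type $1\multimap A$ with no names.
- For each port $p$ and shape $t$ of $A_p$ there is a *node* $v=p\cdot t$. It holds the names of $p$ and one new name for each function atom of $t$. We put $B_v=B_p$.
- A *move* $m$ at $v$ consists of three choices.
  1. It is either a *return* with a shape $s$ of $B_v$, or a *call* with a shape $s$ of $A'$ to a name of $v$ of type $A'\multimap B'$ or $!(A'\multimap B')$. The move creates a port for each function atom of $s$, linear or duplicable accordingly. A call also creates a linear *continuation port* of type $B'\multimap B_v$.
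  2. It assigns every linear name of $v$, except the one called, to one of its linear ports. Each new port holds the names assigned to it and all duplicable names of $v$.
  3. It carries a natural number, its *record*.

We put $Q_m=Q_s$, and write $C_p$ and $C_v$ for the tensors of the types of the names held at $p$ and $v$. The record is classical information that the environment does not see.

**Definition 6.** A *history at $p$* is a finite list of *rounds*, of length at most one if $p$ is linear. A round consists of a shape $t$ of $A_p$, a move $m$ at $p\cdot t$, and a history at each port of $m$. A *history* is a finite tree of this form at the root.

An occurrence of a port in a history is *open* if it is duplicable or has no round. A history or round is *complete* if no linear port in it is open. The register $Q_x$ of a history $x$ is the tensor of $Q_t\otimes Q_m$ over all its rounds.

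Complete histories have positions, which we now define. A *position at a node $v$* is a use of $C_v\multimap B_v$. It consists of uses of the names of $v$ and a *result position* of $B_v$.

Let $m$ be a move at $v$ with shape $s$. Let $\xi$ assign to each port $p$ of $m$ a list of pairs $(t,\alpha)$, where $\alpha$ is a position at $p\cdot t$. The list has length one when $p$ is linear. We assemble a position $m[\xi]$ at $v$ as follows.

- In a pair $(t,\alpha)$, the uses of the new names make $t$ into a position of $A_p$. Together with the result position of $\alpha$, this is a use of the type of $p$.
- These uses make $s$ into a position $\sigma$. If $m$ is a return, $\sigma$ is the result position of $m[\xi]$.
- If $m$ calls $h$, and the continuation port has received the use $(\beta',\beta)$, then $h$ gets the use $(\sigma,\beta')$ and the result position is $\beta$.
- Each name of $v$ also collects its uses from the pairs in $\xi$, in a fixed order. A linear name ends up with exactly one use.

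By construction,
$$Q_{m[\xi]}=Q_m\otimes\bigotimes_{(t,\alpha)\in\xi}Q_t\otimes Q_\alpha,\qquad \mathrm{size}(m[\xi])=1+\sum_{(t,\alpha)\in\xi}\mathrm{size}(\alpha).\tag{3}$$
Applied recursively, this gives every complete round a position. In particular, a complete history $x$ has a position $\mathrm{pos}(x)$ of $A$, with register $Q_x$.

### 3.3 The characterization

**Definition 7.** A *purification* $\psi$ of type $A$ consists of:

- a *memory* register $G_p$ for each port, empty for the root and for duplicable ports;
- a vector $\psi_x\in Q_x\otimes G_x$ for each history $x$, where $G_x$ is the tensor of the memories of the open occurrences in $x$.

The empty history has the vector $1$. We write $G_m$ for the tensor of the memories of the ports of $m$.

A *$p$-context* is a history $x$ with a marked open occurrence of $p$. Write $Q_x\otimes G_x=R_x\otimes G_p$, where $G_p$ is the marked memory. Let $x\cdot t\cdot m$ be the history obtained by appending, at the marked occurrence, a round with shape $t$, move $m$ and empty subhistories. For a finite set $Z$ of $p$-contexts, put $R_Z=\bigoplus_{x\in Z}R_x$ and
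$$\psi_Z=\bigoplus_{x\in Z}\psi_x\in R_Z\otimes G_p,\qquad \psi_{Z\cdot t\cdot m}=\bigoplus_{x\in Z}\psi_{x\cdot t\cdot m}\in R_Z\otimes Q_t\otimes Q_m\otimes G_m .$$
The purification is *causal* if, for all $p$, $t$ and $Z$,
$$\sum_m\mathrm{tr}_{Q_m\otimes G_m}[\psi_{Z\cdot t\cdot m}]\ \sqsubseteq\ \mathrm{tr}_{G_p}[\psi_Z]\otimes I_{Q_t}.\tag{4}$$
Its *shadow* is the morphism
$$\sum_{x\text{ complete}}[\psi_x];\mathsf{in}_{\mathrm{pos}(x)}\ :\ 1\to A .$$
It is *computable over $K$* if the sizes of the $G_p$ are computable and the family $(\psi_x)$ is computable over $K$.

The right side of (4) does not depend on the input given at $p$. The inequality thus says that interacting with $p$ sends no signal to the rest of the system, except through divergence.

**Theorem 8.** *For every type $A$, a morphism $f:1\to A$ of $\mathbf C$ is the denotation of a closed term if and only if it is the shadow of a causal purification that is computable over $K$.*

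Open terms are covered by abstracting over the context. From now on, "a shadow" means the shadow of a causal purification.

**Example 9.** Let $A=\mathsf{qubit}\multimap\mathsf{qubit}$. The first move has a record $k$ and creates one port. The move at that port has a record $l$. The inequalities are
$$\sum_k\|\psi_k\|^2\le1,\qquad \sum_l\mathrm{tr}_{\rm output}[\psi_{kl}]\sqsubseteq\|\psi_k\|^2I.$$
So the shadows are the Choi matrices of the superoperators, as in [20].

**Example 10.** Let $A=(\mathsf{bit}\multimap\mathsf{bit})\otimes(\mathsf{bit}\multimap\mathsf{bit})$, whose elements are tables $f(a,b\mid u,w)$. Proposition 12 below shows that the shadows are the tables
$$f(a,b\mid u,w)=\sum_k\psi_k^*\,(E^k_{u,a}\otimes F^k_{w,b})\,\psi_k.\tag{5}$$
Here $\sum_k\|\psi_k\|^2\le1$, and the $E$'s and $F$'s are finite-dimensional subnormalized measurements. By Tsirelson's bound [4], the Popescu–Rohrlich box [18] is not a shadow.

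Purity is what excludes it. The inequalities (4) are linear in the kernel $(\psi_x\psi_{x'}^*)_{x,x'}$. If any positive kernel were allowed, the box would satisfy them, with empty memories and the diagonal kernel of its marginal probabilities.

## 4 Local systems

### 4.1 From causality to locality

**Definition 11.** A *local system* consists of memories $G_p$ as in Definition 7 and, for each node $v=p\cdot t$ and move $m$ at $v$, a matrix
$$V_{v,m}:G_p\otimes Q_t\to Q_m\otimes G_m,\qquad\text{such that}\quad\sum_mV_{v,m}^*V_{v,m}\sqsubseteq I .$$

A local system *generates* a purification. To obtain $\psi_x$, take one copy of $V_{v,m}$ for each round of $x$, connect these copies along the memories, and bend each input $Q_t$ into an output. Equivalently,
$$\psi_{x\cdot t\cdot m}=\sum_i|i\rangle\otimes(I_{R_x}\otimes V_{p\cdot t,m})(\psi_x\otimes|i\rangle)\tag{6}$$
for every $p$-context $x$, where $i$ ranges over the standard basis of $Q_t$.

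**Proposition 12.** *A purification is causal if and only if it is generated by a local system. The same holds when both are required to be computable over $K$.*

*Proof.* Fix $p$ and $t$. For each $p$-context $x$, expand in the standard bases of $R_x$ and $Q_t$:
$$\psi_x=\sum_r|r\rangle\otimes\psi_x^r,\qquad \psi_{x\cdot t\cdot m}=\sum_{r,i}|r\rangle\otimes|i\rangle\otimes\psi^{r,i}_{x\cdot t\cdot m}.$$
The two sides of (4) are transposed Gram matrices. So (4) holds for all $Z$ exactly when
$$\sum_m\Big\|\sum_{x,r,i}c_{x,r,i}\,\psi^{r,i}_{x\cdot t\cdot m}\Big\|^2\le\Big\|\sum_{x,r,i}c_{x,r,i}\,\psi_x^r\otimes|i\rangle\Big\|^2$$
for all finitely supported scalars $c$. This says that the assignment
$$\psi^r_x\otimes|i\rangle\ \mapsto\ (\psi^{r,i}_{x\cdot t\cdot m})_m$$
extends to a well-defined linear contraction on the span of its arguments, as in Douglas's lemma [7].

If the purification is causal, extend this contraction by zero on the orthogonal complement. Its components $V_{p\cdot t,m}$ satisfy (6). Every history is reached from the empty one by appending rounds, so these matrices generate $\psi$. Conversely, a generating system provides such a contraction.

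A computable system clearly generates a computable purification. For the converse, let $x_p$ be the $p$-context consisting only of the rounds on the path to $p$. For any $p$-context $x$, the vector $\psi_x$ arises from $\psi_{x_p}$ by linear maps that do not act on the marked memory. Hence the vectors $\psi^r_{x_p}\otimes|i\rangle$ already span the space considered above.

Let $X$ be the matrix with these columns, and let $Y_m$ have the columns $\psi^{r,i}_{x_p\cdot t\cdot m}$. Then $V_{p\cdot t,m}=Y_mX^+$, where $X^+$ is the Moore–Penrose inverse. This is computable by Section 2.3. ∎

### 4.2 The shadow equation

Fix memories $G_p$. A *behaviour* $g$ is a family of morphisms
$$g_v:G_p\otimes Q_t\otimes C_v\to B_v\qquad(v=p\cdot t).$$
Since $C_{p\cdot t}=C_p\otimes C_t$ and $A_p\cong\bigoplus_tQ_t\otimes C_t$, cotupling over $t$ and currying gives
$$\hat g_p:G_p\otimes C_p\to(A_p\multimap B_p).$$

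For a move $m$ at $v$, define $\mathsf w_m(g):Q_m\otimes G_m\otimes C_v\to B_v$ as the following composite.

1. Distribute the names to the ports of $m$, copying the duplicable ones.
2. Apply $\hat g_p$ at each linear port and $(\hat g_p)^!$ at each duplicable port.
3. Inject $Q_m$ and the resulting functions, other than the continuation, along the shape of $m$.
4. For a return, stop. For a call, apply the called name to this value, and then apply the continuation to the result.

**Proposition 13.** *For every local system, the equations*
$$g_v=\sum_m([V_{v,m}]\otimes\mathrm{id}_{C_v});\mathsf w_m(g)\tag{7}$$
*have exactly one solution. Its component at the unique node of the root is the shadow of the generated purification.*

*Proof.* Write $\Lambda$ for currying of $C_v$. By Lemma 4, every behaviour can be written as
$$\Lambda g_v=\sum_\alpha\varphi_{v,\alpha};\mathsf{in}_\alpha,\qquad \varphi_{v,\alpha}:G_p\otimes Q_t\to Q_\alpha,\tag{8}$$
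for instance with $\varphi_{v,\alpha}=\Lambda g_v;\mathsf{out}_\alpha$. We claim that any representation (8) gives
$$\Lambda\mathsf w_m(g)=\sum_\xi(\mathrm{id}_{Q_m}\otimes\varphi_\xi);\mathsf{in}_{m[\xi]}.\tag{9}$$
Here $\varphi_\xi$ is the tensor of the maps $\varphi_{p\cdot t,\alpha}$ over the pairs in $\xi$, each with its input $Q_t$ bent into an output. The types match by (3).

To prove (9), consider the summand of $g_{p\cdot t}$ indexed by $\alpha=(\lambda,\beta)$. It applies $\mathsf{out}_\lambda$ to the names, contracts the result with the register $Q_\lambda$ produced by $\varphi_{p\cdot t,\alpha}$, and applies $\mathsf{in}_\beta$ to the remaining qubits.

Split $\lambda$ into uses $\lambda_p$ of the names of $p$ and uses $\lambda_t$ of the new names. Cotupling and currying combine $\mathsf{out}_{\lambda_t}$ and $\mathsf{in}_\beta$ into $\mathsf{in}_\gamma$, where $\gamma$ is the use of $p$ determined by $(t,\alpha)$. Thus $\hat g_p$ is a sum over pairs $(t,\alpha)$ of maps that read the names through $\mathsf{out}_{\lambda_p}$ and produce their result through $\mathsf{in}_\gamma$.

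By (2), the promotion of $\hat g_p$ is the corresponding sum over lists of pairs, with results produced through $\mathsf{in}_{\gamma_1\cdots\gamma_k}$. The value assembled in step 3 is therefore produced through $\mathsf{in}_\sigma$.

In a call to $h$, the continuation reads the result through some $\mathsf{out}_{\beta'}$. Applying $h$ between $\mathsf{in}_\sigma$ and $\mathsf{out}_{\beta'}$ is the same as reading $h$ through $\mathsf{out}_{(\sigma,\beta')}$ and contracting along $Q_\sigma$. Finally, by (1), copying a duplicable name and reading the copies through lists of uses is the same as reading it through their concatenation. These are the clauses that define $m[\xi]$, so (9) follows.

For existence, let $y$ be a complete round whose first move is at $v=p\cdot t$. Connecting its matrices gives an operator $V_y:G_p\otimes Q_t\to Q_{\mathrm{pos}(y)}$. Let $\varphi_{v,\alpha}$ be the sum of $[V_y]$ over those $y$ with position $\alpha$. A complete round is a move together with lists of complete rounds at its ports. Hence (9) shows that the behaviour (8) solves (7). At the root, it is the shadow.

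For uniqueness, take any solution and put $\varphi_{v,\alpha}=\Lambda g_v;\mathsf{out}_\alpha$. By (3), (9) and Lemma 4, the entries on the right of (7) at web points of size $n$ depend only on entries of $g$ at points of smaller size. Induction on $n$ determines all entries. ∎

## 5 Denotations are shadows

We first extend adequacy to open terms. Let $\Gamma\vdash M:B$, where all types in $\Gamma$ are atoms. Reduce $M$ with its function variables left inert. By the usual progress argument, a normal form is either a value or a term $E[h\,W]$, with $E$ an evaluation context, $h$ a variable and $W$ a value.

A *run* $r$ is a finite reduction to a normal form $N_r$, with a chosen outcome at each measurement. It applies an operator $T_r$ to the qubits. No run is a proper prefix of another, so $\sum_rT_r^*T_r\sqsubseteq I$.

**Lemma 14.** *We have $[\![M]\!]=\sum_r([T_r]\otimes\mathrm{id});[\![N_r]\!]$. Each entry of $[\![M]\!]$ is finite, and its trace has a bound that depends only on $\Gamma$, $B$ and the web point.*

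*Proof.* Call the sum $S$. Soundness gives $S\sqsubseteq[\![M]\!]$.

For the converse we use the tests of [17, §6], modified to generate a maximally mixed qubit. Define closed terms $\omega_B:B$ and abstractions $\overline\omega_B:B\multimap1$ as follows.

- For $\mathsf{qubit}$, $\omega$ applies $\mathsf{new}$ to a fair coin, and $\overline\omega$ measures and forgets the outcome.
- For $1$ and tensors, both act componentwise.
- For sums and lists, $\omega$ chooses the summand by a fair coin, or the length geometrically, and generates the components. The term $\overline\omega$ consumes the components.
- For functions, $\omega_{B\multimap B'}=\lambda x.(\overline\omega_Bx;\omega_{B'})$ and $\overline\omega_{B\multimap B'}=\lambda h.\,\overline\omega_{B'}(h\,\omega_B)$.
- For duplicable functions, $\omega$ is the promotion of this abstraction, and $\overline\omega$ applies $\overline\omega_{B\multimap B'}$ a geometrically distributed number of times.

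Induction on $B$, using (2), gives
$$[\![\omega_B]\!]=\sum_\alpha c_\alpha\,\mathsf{in}_\alpha(I),\qquad[\![\overline\omega_B]\!]=\sum_\alpha c'_\alpha\,\mathsf{out}_\alpha;\mathrm{tr},$$
with all coefficients strictly positive. For $\varphi:\Gamma\to B$, put $e(\varphi)=[\![\omega_\Gamma]\!];\varphi;[\![\overline\omega_B]\!]$. Then $e(\varphi)$ is a sum, with strictly positive weights, of the traces of all the components $\mathsf{in}_\lambda;\varphi;\mathsf{out}_\beta$.

Let $P$ be the closed program that generates the variables of $\Gamma$ with $\omega$ and then evaluates $\overline\omega_BM$. By adequacy, $e([\![M]\!])$ is the halting probability of $P$. In particular it is at most $1$, which gives finiteness and the bounds by Lemma 4.

Substituting values for variables preserves reduction steps. So every halting computation of $P$ follows some run $r$ of $M$ to its end. By soundness, the computations that follow $r$ contribute at most $e(([T_r]\otimes\mathrm{id});[\![N_r]\!])$. Hence $e([\![M]\!])\le e(S)$.

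Corresponding components of $S$ and $[\![M]\!]$ are thus Löwner-comparable and have the same finite trace, so they are equal. Lemma 4 gives $S=[\![M]\!]$. ∎

**Proposition 15.** *The denotation of a closed term $M:A$ is the shadow of a causal purification computable over $K$.*

*Proof.* We build a local system from the root downwards. At the same time we attach to certain nodes $v=p\cdot t$ a term $M_v:B_v$, whose context consists of the qubits $G_p\otimes Q_t$ and the names of $v$. The first node gets $M$.

To keep all entries in $K$, refine runs by letting each gate $U$ branch into the operators $\overline{U_{j1}}\,U$. This is harmless, because $\sum_j|U_{j1}|^2=1$. Encode the refined runs of $M_v$ as natural numbers.

Take a run $k$ of $M_v$. It ends in a value $W$ or in a term $E[h\,W]$. Since all variables have atomic types, $W$ is a shape $s$ filled with qubit variables and with function values $W_p$. In the second case, also put $W_p=\lambda y.E[y]$ for the continuation port.

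Every linear variable, other than $h$ and the qubits of $s$, occurs in exactly one $W_p$. A value $W_p$ at a duplicable atom is promoted, so it contains no linear variable. We therefore obtain a move $m$ with record $k$, which assigns each remaining linear name to the port where it occurs.

Let $G_p$ consist of the qubit variables of $W_p$. Let $V_{v,m}$ be $T_k$, followed by the permutation that sorts the qubits into $Q_m\otimes G_m$. Let $M_{p\cdot t}$ be $W_p$ applied to the shape $t$ filled with fresh variables. Give all other moves the zero matrix and empty memories.

This is a local system. It is computable over $K$, since $M$ has finitely many gates and each run is a finite symbolic computation.

Put $g_v=[\![M_v]\!]$, and $g_v=0$ at nodes without a term. At a port that has a value $W_p$, the $\eta$-laws for functions and sums show that $W_p$ denotes $\hat g_p$, or $(\hat g_p)^!$ if $p$ is duplicable. Also $E[h\,W]$ has the same denotation as $(\lambda y.E[y])(h\,W)$. So the normal form of run $k$ denotes $\mathsf w_m(g)$, and Lemma 14 is exactly equation (7). Propositions 12 and 13 finish the proof. ∎

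## 6 Shadows are denotations

### 6.1 Exact synthesis

Fix a finitely generated field $F\subseteq K$ as in Section 2.3. We describe procedures in which a classical algorithm applies gates, $\mathsf{new}$ and $\mathsf{meas}$ to a list of qubits. Recursion on $\mathsf N$ gives all partial recursive functions, so such a procedure is a term of type $\mathsf{Reg}\multimap\mathsf{Reg}$, where $\mathsf{Reg}=\mathsf N\otimes\mathsf{qubit}^\ell$. By Lemma 14, it denotes the sum over its terminating runs.

The algorithm can test equality in $F$. It cannot compare real elements of $F$, which may be uncomputable, and the constructions below never do so. The first uses amplitude arithmetic as in [13], and the second uses repeated teleportation as in [16].

**Lemma 16.** *There is a procedure that, given a nonzero vector $w$ over $F$, prepares $w/\|w\|$ with probability one.*

*Proof.* Call a matrix *heralded* if a nonzero multiple of it is the operator of one designated outcome of a circuit with measurements. Heralded matrices are closed under composition and tensor.

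Every matrix $W$ with entries in $\{0,1\}$ is heralded. On input $|x\rangle$, prepare a uniform superposition of all $|y\rangle$ and compute $W_{yx}$ into a flag with Toffoli gates, uncomputing the ancillas. Require the flag to be $1$. Then apply Hadamard gates to the input qubits and require them all to be $0$.

Put $u_a=|0\rangle+a|1\rangle$. Suitable $0/1$ matrices send $u_a\otimes u_b$ to $u_{a+b}$ and to $u_{ab}$, and send $u_a$ to $a\,u_{1/a}$ when $a\ne0$. The vectors $u_0$, $u_1$ and $u_{-1}$ are heralded. So the numbers $a$ for which $u_a$ is heralded form a field.

For $U\in\mathcal U$, the vector $\sum_i|i\rangle\otimes U|i\rangle$ is heralded. Selecting two of its coordinates shows that this field contains all ratios of entries of $U$. Let $W$ be $U$ divided by a nonzero entry. Then $U_{ij}\overline{U_{kl}}=W_{ij}(W^{-1})_{lk}$, so the field contains $K$.

Fix circuits for the finitely many generators of $F$. A circuit for $u_a$ can then be computed from an expression for $a$. A $0/1$ matrix that selects the strings of weight one sends $\bigotimes_ju_{w_j}$ to $w$. Repeat the resulting circuit on fresh qubits until it succeeds. ∎

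**Lemma 17.** *There is a procedure that, given an isometry $Y$ over $F$ between registers, applies $[Y]$ with probability one.*

*Proof.* Let $Y$ have $a$ input and $b$ output qubits. Prepare the normalized vector $\sum_i|i\rangle\otimes Y|i\rangle$, and perform a Bell measurement on the data and the first register. Up to a phase, this applies $2^{-a}YP$, where $P$ is a known tensor product of the matrices $I$, $\sigma_x$, $\sigma_z$ and $\sigma_x\sigma_z$.

If $P=I$, stop. Otherwise apply the same procedure to
$$YP^{-1}Y^*+I-YY^*,$$
which is a unitary over $F$ that takes $YP$ to $Y$. Each further attempt succeeds with probability $4^{-b}$, whatever the data. So the terminating runs apply multiples of $Y$, with total weight one. ∎

**Proposition 18.** *Let $(V_{n,j})_{n,j\in\mathbb N}$ be a family of matrices between registers, computable over $K$. Suppose that for each $n$ the $V_{n,j}$ have a common domain and $\sum_jV_{n,j}^*V_{n,j}\sqsubseteq I$. Then there is a closed abstraction $\mathsf{step}:\mathsf{Reg}\multimap\mathsf{Reg}$ whose component from input number $n$, on that domain, to output number $j$ is $[V_{n,j}]$.*

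*Proof.* Fix $n$, write $V_j=V_{n,j}$, and let $d$ be the dimension of the domain. The defect $I-\sum_jV_j^*V_j$ need not have a square root over $F$. We therefore release each outcome in infinitely many instalments.

Call a number a *square sum* if it is explicitly given as $\sum_i|c_i|^2$ with $c_i\in F$. Square sums are closed under sums and products. They are also closed under inverses, since $1/\sigma=\sigma\,|1/\sigma|^2$.

The procedure keeps positive square sums $u_j$, initially all $1$, and an injective matrix $J$ over $F$, initially $I$. As long as it has not stopped, the operator it has applied to the input is $J$, and
$$J^*J=I-\sum_j(1-u_j)V_j^*V_j .\tag{10}$$
In particular, $J^*J\sqsupseteq u_jV_j^*V_j$ for each $j$.

The procedure visits every $j$ infinitely often. At a visit to $j$, it computes
$$W=V_j(J^*J)^{-1}J^*,\qquad\tau=\mathrm{tr}(W^*W),\qquad\eta=\frac1{\tau+2/u_j}.$$
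Then $WJ=V_j$. Also $\tau=\mathrm{tr}((J^*J)^{-1}V_j^*V_j)\le d/u_j$, and hence
$$\eta\ge u_j/(d+2).\tag{11}$$
Both $\eta$ and $u_j-\eta=\eta(u_j\tau+1)$ are positive square sums. Write $\eta=\sum_i|c_i|^2$.

For each row $w$ of $W$ and each vector $\zeta$, Lagrange's identity gives
$$\|w\|^2\|\zeta\|^2-|w\zeta|^2=\sum_{k<l}|\bar w_k\zeta_l-\bar w_l\zeta_k|^2 .$$
Summing over the rows expresses $\tau I-W^*W$ as $Z_0^*Z_0$ for an explicit matrix $Z_0$ over $F$. Therefore
$$I-\eta W^*W=(2\eta/u_j)I+\eta(\tau I-W^*W)=Z^*Z$$
for an explicit injective matrix $Z$ over $F$.

Stack the blocks $c_iW$ and $Z$, padding with zeros to fit registers. The result is an isometry. Apply it by Lemma 17, and measure which block occurred.

- In block $c_iW$, the total operator applied is $c_iV_j$. Discard the padding and output $j$.
- In block $Z$, replace $J$ by $ZJ$ and $u_j$ by $u_j-\eta$, and continue. This preserves (10).

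Each visit contributes $\eta[V_j]$ to outcome $j$. By (11), $u_j$ tends to zero, so these contributions add up to $[V_j]$. ∎

### 6.2 A gate-free interpreter

**Proposition 19.** *For every type $A$ there is a closed term*
$$R_A:\ !(\mathsf{Reg}\multimap\mathsf{Reg})\multimap A,$$
*containing no gate, $\mathsf{new}$ or $\mathsf{meas}$, with the following property. For every local system computable over $K$, there is a closed value $\mathsf{step}$ such that $R_A\,\mathsf{step}$ denotes its shadow. Moreover, every component of the solution of (7) is the denotation of a term.*

*Proof.* Encode shapes, ports, nodes and moves as numbers. Proposition 18 gives a term $\mathsf{step}$ that takes the code of $v$ and the qubits $G_p\otimes Q_t$, and applies the instrument $(V_{v,m})_m$. We let its output number encode $m$ together with the sizes of the new memories.

Let $\mathsf{Atom}$ be the sum of $\mathsf{qubit}$ and the finitely many function atoms occurring in $A$. Put $\mathsf{Flat}=\mathsf N\otimes\mathsf{Atom}^\ell$. For each subexpression $B$ of $A$, structural recursion defines
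$$\mathsf{flat}_B:B\multimap\mathsf{Flat},\qquad\mathsf{build}_B:\mathsf{Flat}\multimap B.$$
These convert between a value and the pair of its shape and its list of atoms. Numbers and duplicable atoms can be copied and discarded, and lists can be rearranged in any computable way. On ill-formed data, all our terms diverge.

We also need a term $\mathsf{freeze}:\mathsf{Flat}\multimap\ !(1\multimap\mathsf{Flat})$ such that
$$[\![\mathsf{freeze}\ W]\!]=[\![\lambda().W]\!]\tag{12}$$
whenever $W$ is a number paired with a list of duplicable variables. It is defined by recursion on the number and on the list. For example, on a list with duplicable head $h$ and tail $l$, it computes $b=\mathsf{freeze}\ l$ and returns $\lambda().\,h::b\,()$. This abstraction can be promoted, since $h$ and $b$ are duplicable. Induction gives (12).

We now define a recursive function $\mathsf{run}:\mathsf{Flat}\multimap\mathsf{Flat}$. It expects the code of a node $v$ and a list of that node's qubits and names. It proceeds as follows.

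1. Apply $\mathsf{step}$ to the code and the qubits, obtaining a move $m$ and the qubits $Q_m\otimes G_m$.
2. For each port $p$ of $m$, form the list $l_p$ of its memory and its names.
3. For each port $p$ other than the continuation, form the closure
$$c_p=\lambda a.\ \mathsf{let}\ t\otimes l=\mathsf{flat}_{A_p}\,a\ \mathsf{in}\ \mathsf{build}_{B_p}\big(\mathsf{run}\,((p\cdot t)\otimes\mathsf{merge}(l_p,l))\big).$$
Here $\mathsf{merge}$ puts the atoms in the expected order. If $p$ is duplicable, first compute $b=\mathsf{freeze}(p\otimes l_p)$, and let the closure read $p$ and $l_p$ from $b\,()$. Its free variables are then duplicable, so it can be promoted.
4. For a return with shape $s$, output $s$ with the list of the qubits $Q_m$ and the closures $c_p$. For a call to $h$, build the argument from the same data, apply $h$, and flatten the result to $t\otimes l$. Then evaluate $\mathsf{run}\,((p\cdot t)\otimes\mathsf{merge}(l_p,l))$, where $p$ is the continuation port.

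The closures, names and intermediate results have types drawn from a fixed finite set. So the choices of types in steps 3 and 4 are finite case distinctions, and $\mathsf{run}$ is well typed. Let $R_A$ take $\mathsf{step}$ as its argument, define $\mathsf{run}$, call it on the first node, and apply $\mathsf{build}_A$.

For a node $v$, let $M_v$ be $\mathsf{build}_{B_v}$ applied to the result of $\mathsf{run}$ on the code of $v$ and a list of variables for its qubits and names. Put $g_v=[\![M_v]\!]$, and unfold $\mathsf{run}$ once.

Step 1 contributes the sum over $m$ of $[V_{v,m}]$. For each $m$, the list manipulations act on known numerals and lists of variables, so they reduce symbolically. The closure $c_p$, applied to the shape $t$ filled with variables, has the denotation of $M_{p\cdot t}$; for duplicable ports this uses (12). Hence $c_p$ denotes $\hat g_p$ or its promotion. In a call, the continuation followed by the outer $\mathsf{build}_{B_v}$ likewise denotes $\hat g_p$.

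Thus the remainder of the term denotes $\mathsf w_m(g)$, and $g$ solves (7). By Proposition 13, it is the unique solution, and its first component is the shadow. ∎

*Proof of Theorem 8.* One implication is Proposition 15. The other follows from Propositions 12 and 19. ∎

## 7 Structure of the image

We first separate the higher-order part of a program from its quantum part.

**Corollary 20.** *Every closed term of type $A$ has the same denotation as $R_A\,\mathsf{step}$ for some closed value $\mathsf{step}$ of the first-order type $\mathsf{Reg}\multimap\mathsf{Reg}$. The term $R_A$ depends only on $A$ and contains no quantum operation.*

*Proof.* Combine Propositions 15, 12 and 19. ∎

**Corollary 21.** *Two gate sets that express Hadamard and Toffoli define the same elements at all types if and only if they have the same field.*

*Proof.* Sufficiency is Theorem 8. For necessity, the pure state proportional to $|0\rangle+a|1\rangle$ is definable when $a\in K$, by Lemma 16. Conversely, if it is a shadow over $K$, then some nonzero $\psi_x$ is proportional to it, so $a\in K$. ∎

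A local system is *finite* if only finitely many of its matrices are nonzero. A *finite part* of a system keeps finitely many matrices and replaces the others by zero.

**Lemma 22.** *The solution of (7) for any local system has finite entries. It is the entrywise limit of the solutions for the finite parts of the system.*

*Proof.* By the formula in Proposition 13, the solution is the directed join of those of the finite parts. Fix a node. After unused memories are emptied, a finite part is computable over $\mathbb C$. By Proposition 19, its solution at that node is a denotation in the calculus with all gates. Lemma 14 bounds its entries uniformly. ∎

The computability condition disappears at finite types, and also when we pass to limits.

**Corollary 23.** *Suppose that $K=\mathbb C$ and that $A$ contains neither $!$ nor lists. Then the definable elements of type $A$ are exactly the shadows.*

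*Proof.* In a finite-dimensional real space, the sum of a convergent series is a finite nonnegative combination of its terms. Otherwise the sum would lie on the relative boundary of the cone they generate. A supporting functional there would vanish on every term while being nonzero on their span, which is impossible.

Let $g$ solve (7). At each node, apply this fact to the series of pairs
$$\big(V_{v,m}^*V_{v,m},\ ([V_{v,m}]\otimes\mathrm{id});\mathsf w_m(g)\big),$$
which converges by Lemma 22. Rescaling the matrices by the square roots of the coefficients gives a system with the same solution and finitely many nonzero moves at each node.

The total size of the types at a node decreases along every branch, and each type has finitely many shapes. So only finitely many nodes are reached through nonzero moves. Discarding the rest leaves a finite system, which is computable over $\mathbb C$. ∎

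**Corollary 24.** *If $K\not\subseteq\mathbb R$, then at every type the definable elements and the shadows have the same closure under entrywise convergence.*

*Proof.* By Lemma 22, it suffices to approximate the shadow of a finite system. By (3), each entry of this shadow involves histories with a bounded number of rounds. It is therefore a polynomial in the entries of the matrices and their conjugates. Since $K$ is dense in $\mathbb C$, we can shrink the matrices slightly and then perturb their entries into $K$. The resulting system is computable over $K$. ∎

Example 10 showed that purity cannot be dropped from Theorem 8. We finish by showing that its other features are needed too.

**Proposition 25.**

1. *There is a shadow with rational coordinates that is not definable for any gate set.*
2. *There is a shadow of type $\mathsf N\multimap\mathsf{qubit}$, with all entries nonzero, that is not definable for any gate set.*
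3. *Suppose $K\not\subseteq\mathbb R$. At type $(\mathsf N\multimap\mathsf N)\otimes(\mathsf N\multimap\mathsf N)$, neither the image nor its closure is the solution set of a recursively enumerable family of non-strict rational polynomial inequalities in the entries.*

*Proof.* (1) Since equality in $F$ is decidable, the nonzero entries of a computable shadow form a recursively enumerable set. The characteristic function of the halting set, at type $\mathsf N\multimap\mathsf{bit}$, is a shadow without this property.

(2) Send $n$ to the state proportional to $|0\rangle+a_n|1\rangle$, where the $a_n$ are algebraically independent. In any purification, each nonzero vector of a complete history with input $n$ is proportional to this state. So the coordinates lie in no finitely generated field.

(3) The shadows at this type have the form (5) and lie in a compact product of copies of $[0,1]$. By Corollary 24, the maximum winning probability of a nonlocal game on the closure of the image is its entangled value. By $\mathrm{MIP}^*=\mathrm{RE}$ [12], one can compute from a Turing machine a game whose entangled value is $1$ if the machine halts and at most $1/2$ otherwise.

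Suppose such a family of inequalities described the closure. By compactness, the machine would run forever exactly when some finite subfamily has no solution in the cube with winning probability at least $3/4$. This is decidable for each finite subfamily, so non-halting would be recursively enumerable, a contradiction. Finally, an image described by such a family would be closed, and the same argument applies. ∎

## 8 Conclusion

We have described the image of the quantitative semantics of the quantum lambda calculus at all types. Its elements are the marginals of computable pure families that satisfy no-signalling inequalities. Purity forces each function to act on its own memory, the classical nature of histories accounts for classical control, and the gate set determines only the field of coefficients.

The criterion is not a decision procedure, and Proposition 25 shows that it cannot be reduced to an effective list of inequalities. Two questions remain. One is whether allowing superpositions of histories characterizes a calculus with quantum control. The other is to find the commuting-operator analogue of causal purifications, which could give computable outer bounds on the image at every type.
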